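\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{intro}{Theorem}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Homothetic bodies of flotation and buoyancy in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A20; Secondary 58C15, 33C55}
\keywords{homothety conjecture, body of flotation, body of buoyancy, small divisors}

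\begin{abstract}
Must a convex body be an ellipsoid if its body of flotation is homothetic to its body of buoyancy? We show that the answer is negative in every even dimension $n\geq4$. For a dense set of densities there are smooth origin-symmetric counterexamples, and they can be taken arbitrarily close to the ball. We also prove two rigidity theorems in all dimensions $n\geq3$. For almost every density below $\frac12$ there is no counterexample near the ball, and for every density below $\frac12$ there is none near the ball among bodies of revolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A convex body $K\subset\mathbb R^n$ floating with immersed volume $\delta$ determines two further bodies, both going back to C.~Dupin. The water surfaces envelop the \emph{body of flotation} $F_\delta(K)$, and the centroids of the immersed parts bound the \emph{body of buoyancy} $B_\delta(K)$. The ratio $\delta/\vol(K)$ is the \emph{density}. For an ellipsoid all three bodies are homothetic, and one may ask whether a homothety between two of them characterizes ellipsoids.

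For the pair $K,F_\delta(K)$ this is the homothety conjecture of C.~Sch\"utt and E.~Werner \cite{SW}. Positive results for small $\delta$ are due to them, to A.~Stancu \cite{St}, and to E.~Werner and D.~Ye \cite{WY}. Planar counterexamples were found by M.A.~Alfonseca, F.~Nazarov, D.~Ryabogin, A.~Stancu, and V.~Yaskin \cite{ANRSY}. We are concerned with the pair that does not contain $K$.

\begin{question}[{Zawalski \cite[Question 3]{Z}}]\label{q}
Suppose that $F_\delta(K)$ and $B_\delta(K)$ are homothetic for some $\delta$. Must $K\subset\mathbb R^n$ be an ellipsoid?
\end{question}

B.~Zawalski \cite{Z} studied this question in the plane. He showed that the homothety forces all chords of flotation to cut off the same affine arc length, and he answered the question affirmatively when that length is a third of the total. He also observed that the fixed-point methods of \cite{ANRY,ANRSY} do not apply, since both sides of the equation depend on $K$ through smoothing operators. We know of no earlier result on Question~\ref{q} for $n\geq3$. Our main theorem is the following.

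\begin{intro}\label{t1}
Let $n\geq4$ be even. For a dense set of densities in $(0,1)$ there is an origin-symmetric convex body $K\subset\mathbb R^n$, with $C^\infty$ boundary of positive curvature, which is not an ellipsoid and satisfies $B_\delta(K)=\lambda F_\delta(K)$ for some $\lambda>0$. Such bodies exist in every $C^\infty$ neighborhood of the unit ball.
\end{intro}

The next two theorems show that both the density and the symmetry of such a body have to be chosen with care. Closeness to the ball is measured by the radial function.

\begin{intro}\label{t2}
Let $n\geq3$. There is $r=r(n)$ such that the following holds for almost every density in $(0,\frac12)$. If $K$ is sufficiently close to the unit ball in $C^r$, and $F_\delta(K)$ is homothetic to $B_\delta(K)$, then $K$ is an ellipsoid.
\end{intro}

\begin{intro}\label{t3}
For bodies of revolution, the conclusion of Theorem~\ref{t2} holds for every density in $(0,\frac12)$.
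\end{intro}

Theorem~\ref{t3} contrasts with Ulam's floating body problem, for which D.~Ryabogin \cite{R} found counterexamples among bodies of revolution. Our examples are instead invariant under $\mathrm O(n/2)\times\mathrm O(n/2)$. We do not know whether counterexamples exist in odd dimensions, and we do not treat the plane.

The examples bifurcate from the ball, in the spirit of F.~Wegner's planar solutions of Ulam's problem \cite{W}. The eigenvalues of the linearized equation are oscillating Gegenbauer polynomials, so small divisors appear. We use a Newton scheme with an approximate inverse, following E.~Zehnder \cite{Ze}. Reduction to constant coefficients by changes of variables and multipliers is familiar from G.~Iooss, P.~Plotnikov, and J.~Toland \cite{IPT}. The use of frequencies for which the divisors cost exactly one derivative goes back at least to D.~Bambusi and S.~Paleari \cite{BP}. Two points are particular to our problem. One is a normal form for integration over caps, in which a conjugacy to a rotation replaces the affine arc length of \cite{Z}. The other is an arithmetic argument producing zeros of one Gegenbauer polynomial that are not zeros of any other.

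The paper is organized as follows. Section~\ref{s2} fixes notation and states the results we quote. In Section~\ref{s3} we expand the equation at the ball, select the density, and derive the normal form. The theorems are proved in Section~\ref{s4}.

\section{Definitions and basic concepts}\label{s2}

\subsection{Bodies of flotation and buoyancy}

Write $\Sph=\mathbb S^{n-1}$. We divide all volumes and areas by the area of $\mathbb S^{n-2}$, so that
$$\int_\Sph f(u\cdot z)\,dz=\int_{-1}^1f(x)w(x)\,dx,\qquad w(x)=(1-x^2)^{\frac{n-3}2}.$$
The section of the unit ball at height $t$ then has area $A(t)=(1-t^2)^{\frac{n-1}2}/(n-1)$. Throughout,
$$t=\cos\omega,\qquad 0<\omega<\tfrac\pi2,\qquad\delta=\int_t^1A(x)\,dx,$$
and $K$ has radial function $\rho=1+\psi$ with $\psi$ small.

Let $h(u)$ be the number for which the cap $\{x\in K:x\cdot u\geq h(u)\}$ has volume $\delta$. The support function $h_B$ of $B_\delta(K)$ is given by (cf.\ \cite{HSW})
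\begin{equation}\label{hB}
\delta h_B(u)=\min_\tau\big(W(u,\tau)+\delta\tau\big),\qquad W(u,\tau)=\int_K(x\cdot u-\tau)_+\,dx,
\end{equation}
and the minimum is attained at $\tau=h(u)$. If $\psi$ is small in a sufficiently high norm, then $h$ is $C^2$-close to $t$, and so it is the support function of $F_\delta(K)$. Homotheties have positive ratio. Thus $B_\delta(K)$ and $F_\delta(K)$ are homothetic exactly when
$$\Phi(\psi,\mu):=\delta h_B-\mu h$$
is a linear function of $u$ for some $\mu>0$. For the ball, $\Phi(0,\mu_0)=0$ with
$$\mu_0=\frac{A(t)\sin^2\omega}{(n+1)t}.$$

\subsection{Gegenbauer polynomials}

Let $P^n_m$ be the Gegenbauer polynomial $C_m^{(n-2)/2}$, normalized by $P_m^n(1)=1$. By the Funk--Hecke formula, integration against a kernel depending on $u\cdot z$ multiplies the spherical harmonics of degree $m$ by a constant. Let $\ba$ and $\bc$ be the operators with kernels $\mathbf 1_{\{u\cdot z>t\}}$ and $(u\cdot z-t)_+$. Then $\partial_t\bc=-\ba$, and we put $\bb=-\partial_t\ba$. By Rodrigues' formula, the multipliers for $m\geq2$ are
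$$b_m=w(t)\hat b_m,\qquad a_m=A\hat a_m,\qquad c_m=\frac{A\sin^2\omega}{n+1}\hat c_m,$$
where $A=A(t)$, $\hat b_m=P^n_m(t)$, $\hat a_m=P^{n+2}_{m-1}(t)$, and $\hat c_m=P^{n+4}_{m-2}(t)$. We also put $\hat a_0=a_0/A$, and note that $\hat a_0>1$. We will use
\begin{equation}\label{cont}
P^{n}_{m}=tP^{n+2}_{m-1}-\frac{1-t^2}{n-1}(P^{n+2}_{m-1})',\qquad (P^n_m)'=\frac{m(m+n-2)}{n-1}P^{n+2}_{m-1}.
\end{equation}
Put $\phi_m=(m+\frac n2-1)\omega-\frac{n\pi}4$. Darboux's asymptotic formula \cite[Theorem 8.21.8]{Sz} gives, locally uniformly in $\omega$,
\begin{equation}\label{asy}
a_m=g_1m^{-\frac n2}\big(\cos\phi_m+O(m^{-1})\big),\quad b_m=-g_2m^{1-\frac n2}\big(\sin\phi_m+O(m^{-1})\big),\quad c_m=O(m^{-1-\frac n2}),
\end{equation}
with positive continuous functions $g_1,g_2$ of $\omega$.

\subsection{Tame estimates}

We write $\|\cdot\|_s$ for Sobolev norms of integer order. On $\Sph$ we take $\|f\|_s=\|(1-\Delta)^{s/2}f\|_{L^2}$. For a tuple of functions and scalars we add the norms of the entries.

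\emph{Tame} means smooth tame in the sense of R.~Hamilton \cite[Part II]{H}. The following standard operations are tame, and so are their compositions:
\begin{itemize}
\item products, smooth functions of the arguments, differentiation, and integration;
\item composition, and inversion of diffeomorphisms close to the identity;
\item flows of small vector fields, and solution of nondegenerate pointwise equations.
\end{itemize}
If $f$ is tame and $f(0)=0$, then there is $r$ such that $\|f(U)\|_s\leq C_s\|U\|_{s+r}$ for all $s$, whenever $\|U\|_r$ is small. The letter $r$ denotes such a fixed loss of derivatives, and it may be increased finitely many times.

The map $\Phi$ is tame. Indeed, for unit vectors $v\perp u$ the equation $\rho(u\cos\vartheta+v\sin\vartheta)\cos\vartheta=\tau$ has a nondegenerate solution $\vartheta$ near $\omega$. The volume of the cap and $W(u,\tau)$ are integrals, over $v$ and over $[0,\vartheta]$, of smooth expressions in $\rho$. Finally, $h$ solves a nondegenerate pointwise equation.

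\subsection{Heights}

Let $\hgt$ be the absolute logarithmic height of algebraic numbers \cite[Ch.~1]{BG}. It satisfies $\hgt(x^N)=|N|\hgt(x)$. For a fixed rational function $E$ over $\mathbb Q$ we have $\hgt(E(x,y))\leq C(1+\hgt(x)+\hgt(y))$. If $x$ has valuation $\pm1$ for an extension of the $p$-adic valuation, then $\hgt(x)\geq(\log p)/\deg x$. We quote two theorems.
\begin{itemize}
\item (Y.~Bilu \cite{Bi}.) If $\hgt(\zeta_j)>0$ and $\hgt(\zeta_j)\to0$, then the conjugates of $\zeta_j$ become equidistributed on the unit circle.
\item (A.~Baker \cite[Theorem 3.1]{Ba}.) If $e^{i\omega}$ is algebraic and not a root of unity, then there are $c_*>0$ and $\tau_*\geq2$ such that $|2\omega/\pi-j/q|\geq c_*q^{-\tau_*}$ for all fractions $j/q$.
\end{itemize}

\section{Auxiliary results}\label{s3}

\subsection{Expansion at the ball}

\begin{lemma}\label{exp}
The linear and quadratic terms of $\Phi(\psi,\mu_0)$ are $L\psi=\bc\psi-\frac{\mu_0}A\ba\psi$ and
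$$Q(\psi)=\tfrac12(n\bc+t\ba)(\psi^2)-\tfrac12Ah_1^2-\frac{\mu_0}A\Big(\tfrac12\big(t\bb+(n-1)\ba\big)(\psi^2)-h_1\bb\psi+\tfrac12tw(t)h_1^2\Big),$$
where $h_1=\ba\psi/A$. For $m\geq2$ the multiplier of $L$ is
\begin{equation}\label{Lm}
L_m=\frac{A\sin^2\omega}{(n+1)t}(t\hat c_m-\hat a_m)=\frac{A\sin^4\omega}{(n+1)^2t}(P^{n+4}_{m-2})'(t).
\end{equation}
Thus $L_2=0$, and for $m\geq3$ the multiplier $L_m$ is a positive multiple of $P^{n+6}_{m-3}(t)$.
\end{lemma}

\begin{proof}
In polar coordinates, to second order in $\psi$,
$$W(\cdot,\tau)=W_0(\tau)+\bc\psi+\tfrac12(n\bc+\tau\ba)(\psi^2),$$
where the operators are taken at height $\tau$ and $W_0''=A$. Insert $h=t+h_1+h_2+\dots$ into $\partial_\tau W=-\delta$ and use $A'=-tw$. This gives $Ah_1=\ba\psi$, and shows that $Ah_2$ is the large bracket in $Q$. By \eqref{hB}, the linear and quadratic terms of $\delta h_B$ are $\bc\psi$ and $\frac12(n\bc+t\ba)(\psi^2)-\frac12Ah_1^2$. The second equality in \eqref{Lm} is \eqref{cont}.
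\end{proof}

We regard $L_m$ as a function of $\omega$ or of $t$, with $\mu_0$ varying accordingly. By \eqref{asy},
\begin{equation}\label{Lasy}
L_m=-\frac{\mu_0}Ag_1m^{-\frac n2}\big(\cos\phi_m+O(m^{-1})\big),\qquad\partial_tL_m=\frac{\mu_0}Ab_m+O(m^{-\frac n2}).
\end{equation}
Let $Z_m$ be the set of zeros $\omega$ of $L_m$. Locally uniformly, for large $m$, it has exactly one point within $O(m^{-2})$ of each zero of $\cos\phi_m$, and no other points. Moreover,
\begin{equation}\label{low}
|L_m(\omega)|\geq cm^{-\frac n2}\min\{1,m\dist(\omega,Z_m)\}.
\end{equation}

\subsection{The symmetry class}\label{sym}

From here until Section~\ref{rig}, $n=2k$ with $k\geq2$. Write $u=(u_1,u_2)\in\mathbb R^k\times\mathbb R^k$. Let $G$ be the group generated by $H=\mathrm O(k)\times\mathrm O(k)$ and the exchange of the factors. \emph{Invariant} means $G$-invariant.

Fix a unit vector $e\in\mathbb R^k$ and put $u(\theta)=(e\cos\theta,e\sin\theta)$. Restriction to this circle identifies invariant functions with even $\frac\pi2$-periodic functions, and $H$-invariant functions with even $\pi$-periodic ones. The identification loses only a fixed number of derivatives. This follows from Fourier expansion and Bernstein's inequality, since $\cos2j\theta$ is a polynomial of degree $2j$ on $\Sph$.

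A small odd $\frac\pi2$-periodic function $\xi$ defines a $G$-equivariant diffeomorphism $\varphi_\xi$ of $\Sph$ by $u(\theta)\mapsto u(\theta+\xi(\theta))$. It multiplies $u_1$ and $u_2$ by the $H$-invariant functions $\cos(\theta+\xi)/\cos\theta$ and $\sin(\theta+\xi)/\sin\theta$, which depend tamely on $\xi$.

The invariant harmonics have degrees $m=4j$, and in each such degree they are the multiples of
$$Y_m=C^\beta_{2j}(\cos2\theta),\qquad\beta=\frac{k-1}2.$$
For a given $Y=Y_m$, let $[f]$ be the coefficient of $Y$ in the expansion of $f$, and let $\bar Y$ be the mean of $Y$ with respect to $d\theta$. The next lemma will make the bifurcation transcritical.

\begin{lemma}\label{kap}
Let $\omega$ lie in a fixed compact subset of $(0,\frac\pi2)$. If $m=4j$ is large enough and $L_m(\omega)=0$, then
$$\kappa:=(t-\hat a_m)\bar Y\,\partial_tL_m+[Q(Y)]\neq0.$$
\end{lemma}

\begin{proof}
The cosine expansion of $C^\beta_{2j}$ and Dougall's linearization formula \cite[\S6.8]{AAR} give
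$$\bar Y=\Big(\frac{(\beta)_j}{j!}\Big)^2,\qquad[Y^2]=\frac{2j+\beta}{3j+\beta}\Big(\frac{(\beta)_j}{j!}\Big)^3\frac{(2\beta)_{3j}\,(2j)!}{(\beta)_{3j}\,(2\beta)_{2j}}.$$
By Stirling's formula, $[Y^2]/\bar Y\to(3/4)^{\beta-1}\leq2/\sqrt3$.

At a zero of $L_m$ we have $\cos\phi_m=O(m^{-1})$. Hence $|b_m|\geq cm^{1-k}$, while $a_m,c_m=O(m^{-k})$. Lemma~\ref{exp} and \eqref{Lasy} now give
$$\kappa=\frac{\mu_0}A\,t\,b_m\bar Y\Big(1-\frac{[Y^2]}{2\bar Y}+O(m^{-1})\Big),$$
and the last factor has a positive limit.
\end{proof}

\subsection{A simple resonance}

\begin{proposition}\label{res}
Let $I\subset(0,\frac\pi2)$ be an open interval. There are arbitrarily large $m_*\in4\mathbb Z$ for which some $\omega_*\in I$ has the following properties:
\begin{enumerate}
\item $L_{m_*}(\omega_*)=0$, and $L_m(\omega_*)\neq0$ for every other $m\geq3$;
\item $e^{i\omega_*}$ is algebraic and is not a root of unity.
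\end{enumerate}
\end{proposition}

\begin{proof}
Put $\alpha=k+2$ and $N=m+k-1$. The zeros of $L_m$ are those of
$$C^\alpha_{N-\alpha}(t)=\sum_i(-1)^ie_i\,(2t)^{N-\alpha-2i},\qquad e_i=\frac{(N-i-1)!}{(\alpha-1)!\,i!\,(N-\alpha-2i)!}\in\mathbb Z.$$
Here
$$e_0=\binom{N-1}{\alpha-1},\qquad e_1=e_0\frac{(N-\alpha)(N-\alpha-1)}{N-1}.$$
Take a large prime $p\equiv1\pmod 4$ and let $N_*=\alpha p+1$. The corresponding degree $m_*$ is divisible by $4$.

Let $v$ extend the $p$-adic valuation to $\overline{\mathbb Q}$. For $N=N_*$ we have $v(e_0)=1$ and $v(e_1)=0$. By the Newton polygon, $C^\alpha_{N_*-\alpha}$ has a root $t_0\ne0$ for which $y=(2t_0)^{-2}$ satisfies $v(y)=1$. Write $2t_0=\zeta+\zeta^{-1}$. Then $v(\zeta^2)=\pm1$, so $\zeta$ is not a root of unity, and
\begin{equation}\label{hlow}
\hgt(\zeta^2)\geq\frac{\log p}{2N_*}.
\end{equation}
All roots of a Gegenbauer polynomial lie in $(-1,1)$, so all conjugates of $\zeta$ lie on the unit circle.

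Suppose that $C^\alpha_{N-\alpha}(t_0)=0$. We claim that $N=N_*$.

First we bound $N$. There is a rational function $E$ over $\mathbb Q$, depending only on $\alpha$, such that $\partial_t^\alpha e^{iN\omega}=e^{iN\omega}E(N,e^{i\omega})$. The real part $\partial_t^\alpha\cos N\omega$ is a nonzero multiple of $C^\alpha_{N-\alpha}$. The imaginary part solves the same second-order differential equation and is unbounded at $t=1$. Hence the two parts have no common zero in $(-1,1)$. It follows that $E(N,\zeta)\neq0$ and
$$\zeta^{2N}=-E(N,\zeta^{-1})/E(N,\zeta).$$
Taking heights, we get $N\hgt(\zeta^2)\leq C(\log N+\hgt(\zeta^2))$. Thus either $N\leq2C$, or
\begin{equation}\label{hup}
\hgt(\zeta^2)\leq\frac{2C\log N}N.
\end{equation}
Together with \eqref{hlow}, this gives $N<p^2$ when $p$ is large.

For $N<p^2$ we have $v(e_0)\leq1$. The equation $\sum(-1)^ie_iy^i=0$ gives $v(e_0-e_1y)\geq2$, which forces $v(e_0)=1$ and $v(e_1)=0$. Consequently $v(N-1)=1$, and
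$$v\big(N-1-\alpha(\alpha-1)y\big)\geq2.$$
The same holds for $N_*$. Hence $N\equiv N_*\pmod{p^2}$, and the claim follows.

The claim holds equally for every conjugate of $t_0$. By \eqref{hup} with $N=N_*$, the height of $\zeta$ tends to zero as $p\to\infty$. By Bilu's theorem, for large $p$ some conjugate of $\zeta$ is $e^{i\omega_*}$ with $\omega_*\in I$.
\end{proof}

We fix such a pair $(m_*,\omega_*)$, with $m_*$ so large that Lemma~\ref{kap} applies. From now on $Y=Y_{m_*}$, and $\kappa\neq0$ is the corresponding constant.

\subsection{The choice of the angle}

The following construction uses the counting method for Cantor sets of D.~Badziahin and S.~Velani \cite{BV}.

\begin{proposition}\label{can}
There are $c,\tau>0$ with the following property. For every $\Lambda>0$ and every sufficiently small $d$ with $1/d\in\mathbb N$, there is $\omega$ with $d\leq\frac2\pi(\omega-\omega_*)\leq2d$ such that
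\begin{align}
|\sin4j\omega|&\geq cj^{-\tau}&&(j\geq1),\label{D1}\\
|L_m(\omega)|&\geq\Lambda d\,m^{-k-1}&&(m\geq3,\ m\neq m_*).\label{D2}
\end{align}
\end{proposition}

\begin{proof}
We use the variable $x=2\omega/\pi$ in a small neighborhood of $x_*=2\omega_*/\pi$. Call the zeros of $L_m$, for $m\geq3$ and $m\neq m_*$, \emph{zeros of index} $N=m+k-1$. None of them equals $x_*$. For large $N$, each lies within $C_0/N^2$ of a fraction $j/N$, with at most one zero for each $j$.

Let $\tau=\tau_*+2$, where $\tau_*$ comes from Baker's theorem. Since $\Lambda$ is arbitrary, \eqref{low} reduces the problem to finding $x\in[x_*+d,x_*+2d]$ with two properties. It must be at distance at least $\Lambda d/N^2$ from all zeros of index $N$, and at distance at least $cq^{-\tau}$ from all fractions $j/q$.

\emph{Level zero.} Divide $[x_*+d,x_*+2d]$ into $1/d$ intervals of length $l_0=d^2$. Let $\epsilon>0$ be a small constant. Delete the intervals that come within $\Lambda d/N^2$ of a zero of index $N\leq\epsilon/d$. Delete also those that come within $\frac12c_*q^{-\tau}$ of a fraction with $q\leq\epsilon/d$.

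Each $N$ and each $q$ contributes a bounded number of relevant points. Only indices $N\geq N(d)$ occur, where $N(d)\to\infty$ as $d\to0$. By Baker's theorem, only denominators $q\geq(c_*/4d)^{1/\tau_*}$ occur. The number of deleted intervals is therefore at most
$$\frac{C\epsilon}d+\frac{C\Lambda}{dN(d)}+o\Big(\frac1d\Big).$$
We fix $\epsilon$, independently of $\Lambda$, so that for small $d$ at least $1/(2d)$ intervals survive.

\emph{Higher levels.} Put $l_i=10^{-i}l_0$. A zero of index $N>\epsilon/d$ has \emph{class} $i$ if $i\geq0$ is the least integer with $N^2\leq1/l_i$. Let $\sigma$ be a large integer, chosen below. To form level $i+1$, divide each survivor of level $i$ into ten equal parts, and delete the parts at distance less than $l_{i+1}$ from
\begin{enumerate}
\item[(a)] a fraction with $q^2\leq1/(4l_i)$, or
\item[(b)] a zero of class $i+1-\sigma$.
\end{enumerate}
Let $n_i$ be the number of survivors of level $i$. The fractions in (a) are $4l_i$-separated, so rule (a) deletes at most $4n_i$ parts.

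We claim that, provided $n_i\geq n_0$, at most $C_1n_i$ zeros of class $i$ lie within $l_i$ of the survivors of level $i$, where $C_1$ is independent of $\sigma$, $\Lambda$, and $d$. Put $C_2=10C_0+1$, and choose $i_1$ with $10^{i_1}>C_2$.

If $i\leq i_1$, the total number of zeros in question is at most $\sum_{N^2\leq1/l_i}C(1+Nd)\leq C'/d$, which proves the claim.

If $i>i_1$, fix a survivor $J$ of level $i$. A zero of class $i$ within $l_i$ of $J$ corresponds to a fraction $j/N$ within $C_2l_i$ of $J$. Distinct values of such fractions are $l_i$-separated, so there are boundedly many values. Rule (a), applied when level $i-i_1$ was formed, shows that the reduced denominator $q$ of each value satisfies $q^2>10^{-i_1-1}/(4l_i)$. Hence $N/q$ is bounded, and each value accounts for boundedly many zeros. This proves the claim.

It follows that $n_{i+1}\geq6n_i-4C_1n_{i+1-\sigma}$, where terms with negative index are zero. If $2^{\sigma-1}\geq C_1$, induction gives $n_{i+1}\geq2n_i$. So some $x$ survives at all levels.

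By (a) and (b), this $x$ is at distance at least $c'/q^2$ from fractions with $q>\epsilon/d$, and at least $c'/N^2$ from zeros of index $N>\epsilon/d$. Here $c'>0$ is independent of $\Lambda$ and $d$. For $d<c'/\Lambda$, the point $x$ has both required properties.
\end{proof}

Condition \eqref{D1} gives a splitting familiar from the Dirichlet problem for the wave equation \cite{J}. Every smooth $\frac\pi2$-periodic function $g$ can be written as
\begin{equation}\label{split}
g(\theta)=g_1(\theta)+g_2(\theta+\omega)
\end{equation}
with $g_1,g_2$ even and $\frac\pi2$-periodic. If $g$ has mean zero, they can instead be taken odd. Indeed, on the $j$-th Fourier mode this is a real $2\times2$ system with determinant $\pm\sin4j\omega$. The solutions are linear in $g$ and lose a fixed number of derivatives.

\subsection{A normal form for the linearized equation}

Let $\psi$ be invariant, and put
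$$\ell(u,z)=\rho(z)\,u\cdot z-h(u),\qquad\ell_0(u,z)=u\cdot z-t.$$
Differentiating \eqref{hB} and the condition defining $h$, we get
\begin{equation}\label{DPhi}
(D_\psi\Phi f)(u)=\int_{\{z:\,\ell(u,z)>0\}}\Big(\ell(u,z)-\frac\mu{A_K(u)}\Big)\rho(z)^{n-1}f(z)\,dz,
\end{equation}
where $A_K(u)$ is the area of $K\cap\{x\cdot u=h(u)\}$.

We introduce three more unknowns: odd $\frac\pi2$-periodic functions $\xi,\eta$, and a scalar $\nu$, which is used only in Section~\ref{s4}. Write $U=(\psi,\xi,\eta,\mu-\mu_0,\nu)$, and let
$$R(\theta)=\ell\big(\varphi_\xi u(\theta),\varphi_\eta u(\theta+\omega)\big).$$
This is a $\frac\pi2$-periodic function depending tamely on $U$. The equation $R=0$ says that, after reparametrization, the water lines in the plane of the circle $u(\theta)$ meet $\partial K$ as they do for the ball.

For a smooth function $\Gamma$ on $\Sph\times\Sph$, put
$$T_\Gamma f(u)=\int_\Sph\ell_0(u,z)_+\,\Gamma(u,z)f(z)\,dz.$$

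\begin{proposition}\label{nf}
Let $\omega$ be close to $\omega_*$ and satisfy \eqref{D1}. There are invariant functions $\gamma_1,\gamma_2$ on $\Sph$ and a function $\Gamma$ on $\Sph\times\Sph$, depending tamely on $U$ and vanishing for $U=0$, with the following property. Put
$$\cA f=e^{-\gamma_1}\,f\circ\varphi_\xi,\qquad\cB f=e^{\gamma_2}\,f\circ\varphi_\eta.$$
For small $U$ and invariant $f$, the function $T_\Gamma f$ is invariant, and
$$\|\cA\,D_\psi\Phi f-(L+T_\Gamma)\cB f\|_0\leq C\|R\|_r\|f\|_r.$$
All estimates are uniform in $\omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: division.} Let $X_j$ be the vector fields, acting on the variable $z$, given by a basis of $\mathfrak{so}(k)\oplus\mathfrak{so}(k)$ adapted to the two summands. They preserve $dz$ and annihilate invariant functions of $z$. The functions $X_j\ell_0$ are the components of $u_1\wedge z_1$ and $u_2\wedge z_2$. The common zero set of these functions and $\ell_0$ is
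$$\Sigma=H\cdot\{(u(\theta),u(\theta+\omega)):\theta\in\mathbb R\}.$$
On $\Sigma$ the vectors $u_i$ and $z_i$ never vanish together, since $|t|<1$. Thus each equation $u_i\wedge z_i=0$ amounts locally to $k-1$ independent equations, as one sees by moving $u_i$ or $z_i$ orthogonally to their common line. Moving $u$ along the circle preserves these equations and changes $\ell_0$. Hence $\Sigma$ is a submanifold, and the differentials of $\ell_0$ and the $X_j\ell_0$ span its conormal spaces.

By Taylor's formula and a partition of unity, every smooth $g$ vanishing on $\Sigma$ can be written as
\begin{equation}\label{div}
g=e_0\ell_0+\sum_je_jX_j\ell_0,
\end{equation}
with coefficients that are linear in $g$ and lose a fixed number of derivatives.

Note also that a function invariant under the diagonal action of $G$ is determined on $\Sigma$ by its values at $(u(\theta),u(\theta+\omega))$, and these values are $\frac\pi2$-periodic in $\theta$.

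\emph{Step 2: straightening the caps.} Split $R(\theta)=R_1(\theta)+R_2(\theta+\omega)$ into even functions as in \eqref{split}, and put
$$\ell_1(u,z)=\ell(\varphi_\xi u,\varphi_\eta z)-R_1(u)-R_2(z).$$
Then $\ell_1=0$ on $\Sigma$. Substitute $\varphi_\xi u$ and $\varphi_\eta z$ for $u$ and $z$ in \eqref{DPhi}, and then replace the domain of integration by $\{\ell_1>0\}$. The replacement changes the domain by a set of measure at most $C\|R\|_r$. So, up to an error of the permitted size,
\begin{equation}\label{mid}
(D_\psi\Phi f)\circ\varphi_\xi=\int_{\{\ell_1>0\}}\Psi_1\,f\circ\varphi_\eta\,dz,
\end{equation}
where $\Psi_1$ is diagonally invariant and tame in $U$.

We now use Moser's path method \cite{M}. By the form of $\varphi_\xi$ and $\varphi_\eta$, the function $\ell_1$ is an affine function of $u_1\cdot z_1$ and $u_2\cdot z_2$, with coefficients that are $H$-invariant in each variable separately. Thus $X_j\ell_1=(1+o_j)X_j\ell_0$, with small functions $o_j$ that are tame in $U$.

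Apply \eqref{div} to $g=\ell_1-\ell_0$, and let $\ell_x=\ell_0+xg$ for $0\leq x\leq1$. Then
$$\partial_x\ell_x=\frac{e_0}{1+xe_0}\,\ell_x+V_x\ell_x,\qquad V_x=\sum_j\frac{e_j}{(1+xe_0)(1+xo_j)}X_j.$$
For each $u$, let $\chi_u$ be the time-one flow of $-V_x$. Then $\ell_1(u,\chi_uz)$ is a positive multiple of $\ell_0(u,z)$. The flow is tangent to the orbits of $H$, so it preserves invariant functions of $z$. The right-hand side of \eqref{mid} therefore equals
$$\int_{\{\ell_0>0\}}\Psi_2\,f\circ\varphi_\eta\,dz,$$
with $\Psi_2$ tame in $U$. This integral is an invariant function of $u$. We may thus average $\Psi_2$ over the diagonal action of $G$ without changing it.

\emph{Step 3: normalizing the weight.} For $U=0$ the weight $\Psi_2$ is $\Psi_0=\ell_0-\mu_0/A$, which defines $L$ and is a nonzero constant on $\Sigma$. By \eqref{split}, there are invariant $\gamma_1,\gamma_2$ such that $\log(\Psi_2/\Psi_0)=\gamma_1(u)+\gamma_2(z)$ on $\Sigma$. Apply \eqref{div} to
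$$g=e^{-\gamma_1(u)-\gamma_2(z)}\Psi_2-\Psi_0.$$
We have $\mathbf 1_{\{\ell_0>0\}}X_j\ell_0=X_j(\ell_0)_+$. Integration by parts gives, for invariant $v$,
$$\int_{\{\ell_0>0\}}g\,v\,dz=T_\Gamma v,\qquad\Gamma=e_0-\sum_jX_je_j.$$
The left-hand side is invariant, because $g$ is diagonally invariant. Taking $v=\cB f$ gives the asserted estimate.

Every operation used is tame, and $\gamma_1,\gamma_2,\Gamma$ vanish for $U=0$. Apart from \eqref{split}, which is uniform under \eqref{D1}, everything depends smoothly on $\omega$.
\end{proof}

The remainder $T_\Gamma$ gains one derivative more than $L$, which is exactly what \eqref{D2} requires.

\begin{lemma}\label{T}
With $C$ independent of $s$,
$$\|T_\Gamma f\|_{s+k+1}\leq C\|\Gamma\|_r\|f\|_s+C_s\|\Gamma\|_{s+r}\|f\|_0.$$
\end{lemma}

\begin{proof}
Extend $\Gamma$ to a periodic function on $\mathbb R^n\times\mathbb R^n$, and expand it in the exponentials $E_a(u)E_b(z)$, where $E_a(u)=e^{ia\cdot u}$ and $a,b\in\mathbb Z^n$. The Leibniz rule and interpolation give
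$$\|E_af\|_s\leq2\|f\|_s+C_s(1+|a|)^s\|f\|_0.$$
By \eqref{asy}, $\|\bc f\|_{s+k+1}\leq C\|f\|_s$ with $C$ independent of $s$. Hence
$$\|E_a\bc(E_bf)\|_{s+k+1}\leq4C\|f\|_s+C_s(1+|a|+|b|)^{s+k+1}\|f\|_0.$$
Summing against the Fourier coefficients of $\Gamma$ proves the lemma.
\end{proof}

\section{Proofs of the theorems}\label{s4}

\subsection{The modified equation}

Let $\omega$ be given by Proposition~\ref{can}. The constant $\Lambda$ will be chosen large, and after that $d$ will be chosen small. For a real parameter $\varepsilon$ consider the equation
\begin{equation}\label{F}
\cF(U):=\big(\Phi(\psi,\mu)-\nu Y,\ R,\ [\psi]-\varepsilon\big)=0.
\end{equation}
We will solve it for a range of $\varepsilon$, and then choose $\varepsilon\neq0$ so that $\nu=0$.

The zero $\omega_*$ of $L_{m_*}$ is simple. Hence $\varepsilon_0=-L_{m_*}(\omega)/\kappa$ is comparable to $d$ in absolute value. We let $\varepsilon$ range over the closed interval between $\frac12\varepsilon_0$ and $\frac32\varepsilon_0$.

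The derivative $D\cF(0)$ sends $(f,\dot\xi,\dot\eta,\dot\mu,\dot\nu)$ to
\begin{equation}\label{DF0}
\Big(Lf-t\dot\mu-\dot\nu Y,\quad tf(\theta+\omega)-\frac{\ba f(\theta)}A+\sin\omega\,\big(\dot\xi(\theta)-\dot\eta(\theta+\omega)\big),\quad[f]\Big).
\end{equation}
It can be inverted in the following order.
\begin{enumerate}
\item The first entry determines the harmonics of $f$ of degree other than $0$ and $m_*$, and the third entry determines $[f]$.
\item The mean of the second entry determines the constant term of $f$, since $t\neq\hat a_0$.
\item The degrees $0$ and $m_*$ of the first entry determine $\dot\mu$ and $\dot\nu$.
\item The splitting \eqref{split} determines $\dot\xi$ and $\dot\eta$.
\end{enumerate}

\begin{lemma}\label{app}
For every integer $j\geq3$ there is $U_0$, polynomial in $\varepsilon$, such that $\|U_0\|_s\leq C_s|\varepsilon|$ for all $s$ and $\|\cF(U_0)\|_0\leq C|\varepsilon|^j$. Its last entry is
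\begin{equation}\label{nu}
\nu_0=\varepsilon L_{m_*}(\omega)+\varepsilon^2\kappa+O(d^3).
\end{equation}
The constants do not depend on $\Lambda$.
\end{lemma}

\begin{proof}
The derivatives of $\Phi$ and $h$ at the ball are $\mathrm O(n)$-equivariant multilinear maps. So they send polynomials of bounded degree to polynomials of bounded degree. The same then holds for $R$, with trigonometric polynomials.

On polynomials of bounded degree, \eqref{DF0} is invertible at $\omega_*$ by Proposition~\ref{res}. It is therefore uniformly invertible for $\omega$ near $\omega_*$. Hence \eqref{F} has a formal power series solution in $\varepsilon$, whose coefficients are smooth in $\omega$ near $\omega_*$. We take $U_0$ to be a partial sum.

To first order, $\nu=\varepsilon L_{m_*}(\omega)$ and $\psi=\varepsilon(Y+c)$, where the mean of the second entry of \eqref{DF0} gives
$$(\hat a_0-t)c=(t-\hat a_{m_*})\bar Y.$$
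It remains to compute the coefficient of $\varepsilon^2$ in $\nu$ at $\omega=\omega_*$. The second-order part of $U$ does not contribute to $[\Phi]$, because its $\psi$-entry has no component along $Y$. The terms quadratic in $Y$ contribute $[Q(Y)]$.

The mixed terms come from linearizing $\Phi$ at the ball of radius $1+\varepsilon c$. To first order, this ball solves $\Phi=0$ with the perturbed value of $\mu$, and its water level divided by its radius is $t+\varepsilon(\hat a_0-t)c$. By homogeneity, and since $L_{m_*}(\omega_*)=0$, the mixed terms contribute $(\hat a_0-t)c\,\partial_tL_{m_*}$.

The sum of the two contributions is $\kappa$. Passing from $\omega_*$ to $\omega$ changes it by $O(d)$, which proves \eqref{nu}.
\end{proof}

\subsection{The approximate inverse}

\begin{proposition}\label{inv}
There is $r$ with the following property. Given $C_*$, let $\Lambda$ be large and then $d$ small. For smooth $U$ with $\|U\|_r\leq C_*d$, there are linear operators $\cI(U)$, depending continuously on $U$, such that
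\begin{align}
\|\cI(U)g\|_s&\leq C_sd^{-2}\big(\|g\|_{s+r}+\|U\|_{s+r}\|g\|_r\big)\qquad(s\geq0),\label{I1}\\
\|D\cF(U)\cI(U)g-g\|_0&\leq Cd^{-2}\|\cF(U)\|_r\|g\|_r.\label{I2}
\end{align}
\end{proposition}

\begin{proof}
Let $g=(g_1,g_2,g_3)$. We look for the increments of $\xi$ and $\eta$ in the form $\dot\xi=(1+\xi')x$ and $\dot\eta=(1+\eta')y$, with $x,y$ odd. By the chain rule, their contribution to the derivative of $R$ is
$$R'(\theta)x(\theta)+J(\theta)\big(y(\theta+\omega)-x(\theta)\big),$$
where $J$ is tame in $U$ and equals $-\sin\omega$ for $U=0$. We omit the term $R'x$. By \eqref{split}, the second linearized equation can then be solved for $x$ and $y$, provided that the increment $f$ of $\psi$ satisfies
$$\mathfrak m_U(f):=\mean\big(D_\psi R\,f/J\big)=\mean(g_2/J).$$
In the first linearized equation we omit the error term of Proposition~\ref{nf}. With $v=\cB f$, what remains is
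$$\cL_U(v,\dot\mu,\dot\nu):=\Big((L+T_\Gamma)v-\dot\mu\cA h-\dot\nu\cA Y,\ \mathfrak m_U(\cB^{-1}v),\ [\cB^{-1}v]\Big)=\big(\cA g_1,\ \mean(g_2/J),\ g_3\big).$$

Fix a large $s_0$, and let $s\geq s_0$. By \eqref{D2} and the procedure described after \eqref{DF0},
$$\|\cL_0^{-1}\tilde g\|_s\leq(\Lambda d)^{-1}\big(C\|\tilde g\|_{s+k+1}+C_s\|\tilde g\|_{s_0+k+1}\big).$$
The difference $\cL_U-\cL_0$ consists of $T_\Gamma$ and terms of finite rank, all of them tame in $U$ and vanishing for $U=0$. By Lemma~\ref{T},
$$\|(\cL_U-\cL_0)V\|_{s+k+1}\leq C\|U\|_r\|V\|_s+C_s\|U\|_{s+r}\|V\|_{s_0}.$$
In both estimates $C$ is independent of $s$, and no constant depends on $\Lambda$.

Put $\mathcal K=\cL_0^{-1}(\cL_U-\cL_0)$. Increase $r$ if necessary, and take $\Lambda$ large compared with $C_*$. Then
$$\|\mathcal KV\|_{s_0}\leq\tfrac12\|V\|_{s_0},\qquad\|\mathcal KV\|_s\leq\tfrac12\|V\|_s+C_sd^{-1}\|U\|_{s+r}\|V\|_{s_0}.$$
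Hence the Neumann series for $\cL_U^{-1}$ converges in every norm, locally uniformly in $U$.

Recovering $f,\dot\xi,\dot\eta$ from $v$ involves only tame linear operations. This defines $\cI(U)$ and gives \eqref{I1}. The two omitted terms are bounded by a fixed norm of $R$ times a fixed norm of $\cI(U)g$. After a final increase of $r$, this gives \eqref{I2}.
\end{proof}

\subsection{Construction of the counterexamples}

\begin{proof}[Proof of Theorem~\ref{t1}]
Since $\cF$ is tame, we may assume that, for small $\|U\|_r$ and $\|V\|_r$,
$$\|\cF(U)\|_s\leq C_s(1+\|U\|_{s+r}),\qquad\|D\cF(U)V\|_0\leq C\|V\|_r,$$
$$\|\cF(U+V)-\cF(U)-D\cF(U)V\|_0\leq C\|V\|_r^2.$$
Take $U_0$ from Lemma~\ref{app} with $j=60r+1$. Choose $C_*$ so that $\|U_0\|_{2r}\leq\frac12C_*d$, and fix $\Lambda$ as in Proposition~\ref{inv}.

Let $M_i=d^{-3(3/2)^i}$, and let $S_i$ be the projection onto frequencies at most $M_i$. Define
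$$V_i=\cI(U_i)\cF(U_i),\qquad U_{i+1}=U_i-S_iV_i.$$
Put $b=4r+4$, and fix $s$ sufficiently large in terms of $r$. We claim that, for small $d$,
\begin{equation}\label{ind}
\|U_i\|_{2r}\leq C_*d,\qquad1+\|U_i\|_s\leq M_i^b,\qquad\|\cF(U_i)\|_0\leq M_i^{-20r}.
\end{equation}
This holds for $i=0$. Suppose that it holds up to $i$, and write $M=M_i$. Any fixed constant times $d^{-2}$ is at most $M$. By \eqref{I1}, $\|V_i\|_{s-2r}\leq M(1+\|U_i\|_s)$. Hence
\begin{equation}\label{grow}
1+\|U_{i+1}\|_s\leq M^{2r+2}(1+\|U_i\|_s)\leq M^{3b/2}=M_{i+1}^b.
\end{equation}
Interpolating between the norms of order $0$ and $s-r$ gives $\|\cF(U_i)\|_{2r}\leq M^{-19r}$, because $s$ is large. Then \eqref{I1} gives
$$\|V_i\|_r\leq M^{-18r},\qquad\|U_{i+1}-U_i\|_{2r}\leq CM^{-17r}.$$
These increments sum to at most $d^3$, which preserves the first bound in \eqref{ind}. Finally, by \eqref{I2},
\begin{align*}
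\|\cF(U_{i+1})\|_0&\leq Cd^{-2}\|\cF(U_i)\|_r^2+C\|(1-S_i)V_i\|_r+C\|S_iV_i\|_r^2\\
&\leq M^{1-38r}+CM^{3r-s+b+1}+CM^{-36r}\leq M^{-30r}=M_{i+1}^{-20r}.
\end{align*}
This proves \eqref{ind}.

For any other order $s'$, the first inequality of \eqref{grow} holds for all large $i$, so $\|U_i\|_{s'}\leq C_{s'}M_i^b$ with $C_{s'}$ independent of $i$. By interpolation, the sequence $U_i$ converges in $C^\infty$ to a solution $U$ of \eqref{F}. The convergence is uniform in $\varepsilon$, so $U$ depends continuously on $\varepsilon$. Moreover, $\|U-U_0\|_{2r}\leq d^3$. By \eqref{nu},
$$\nu=\kappa\,\varepsilon(\varepsilon-\varepsilon_0)+O(d^3).$$
As $|\varepsilon_0|$ is comparable to $d$, this has opposite signs at $\varepsilon=\frac12\varepsilon_0$ and $\varepsilon=\frac32\varepsilon_0$. So $\nu=0$ for some $\varepsilon\neq0$.

For this $\varepsilon$, the body $K$ with radial function $1+\psi$ is smooth and $G$-invariant, hence origin-symmetric. We may take $r$ as large as we like, so $K$ can be made arbitrarily close to the ball in any given $C^s$ norm. In particular, it is convex with positive curvature. The equation $\Phi=0$ says that $B_\delta(K)=(\mu/\delta)F_\delta(K)$. A $G$-invariant ellipsoid is a centered ball, whereas $[\psi]=\varepsilon\neq0$. Thus $K$ is not an ellipsoid.

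As $d\to0$, the density of $K$ tends to that of the ball floating at level $\cos\omega_*$. Since the interval $I$ in Proposition~\ref{res} was arbitrary, the densities obtained are dense in $(0,\frac12)$. For a symmetric body, replacing $\delta$ by $\vol(K)-\delta$ leaves the body of flotation unchanged and dilates the body of buoyancy. This covers $(\frac12,1)$ and completes the proof.
\end{proof}

\subsection{Rigidity near the ball}\label{rig}

Now let $n\geq3$ be arbitrary, and suppose that $F_\delta(K)$ and $B_\delta(K)$ are homothetic. As in \cite{ANRY}, we use the isotropic position to control the low harmonics.

After an affine map close to the identity, $K$ has the volume of the unit ball, has its centroid at the origin, and is isotropic. A body of revolution remains one. Then $\rho^n-1$ has mean zero, $\rho^{n+1}$ has no harmonic of degree $1$, and $\rho^{n+2}$ has none of degree $2$. Hence the part of $\psi$ of degree at most $2$ is $O(\|\psi\|_\infty^2)$.

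Since $\Phi(\psi,\mu)$ is linear in $u$, it has mean zero. This gives $\mu-\mu_0=O(\|\psi\|_j^2)$ for some fixed $j$. Let $\psi'$ be the part of $\psi$ of degree at least $3$. By Taylor's formula, after increasing $j=j(n)$,
\begin{equation}\label{tay}
\|\psi-\psi'\|_0+\|L\psi'\|_{n+2}\leq C\|\psi\|_j^2,\qquad\|Q(\psi)_2\|_0\leq C\|\psi\|_j^3.
\end{equation}
Here $Q(\psi)_2$ is the component of degree $2$, and the last estimate uses $L_2=0$.

\begin{proof}[Proof of Theorem~\ref{t2}]
In a compact interval, the set of $\omega$ with $\dist(\omega,Z_m)<m^{-3}$ has measure $O(m^{-2})$. By the Borel--Cantelli lemma and \eqref{low}, for almost every $\omega$ there is $c>0$ such that $|L_m|\geq cm^{-n/2-2}$ for all $m\geq3$. Then \eqref{tay} and interpolation give
$$\|\psi\|_0\leq C\|\psi\|_j^2\leq C\|\psi\|_0^{3/2}\|\psi\|_{4j}^{1/2}.$$
If $\|\psi\|_{4j}$ is small, this forces $\psi=0$.
\end{proof}

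\begin{proof}[Proof of Theorem~\ref{t3}]
Expand $\psi=\sum\psi_my_m$ in orthonormal zonal harmonics, and let $x$ be the coordinate along the axis. Consider the quadratic form
$$\mathfrak q(\psi)=\frac{n+1}A\int_\Sph Q(\psi)P^n_2(x).$$
By Lemma~\ref{exp} it is bounded on $L^2$, and it couples only degrees that are equal or differ by $2$. Inserting $\hat a_2=t$, $\hat c_2=1$, and $\hat b_2=(nt^2-1)/(n-1)$, we obtain
$$\mathfrak q(y_m)=q_m\int_\Sph y_m^2P_2^n(x),\qquad q_m=1-n\hat a_m^2+\frac{n-1}t\,\hat a_m\hat b_m.$$

The last integral is bounded below by a positive constant. Indeed, the three-term recurrence gives
$$\int_\Sph x^2y_m^2=e_m+e_{m+1},\qquad e_m=\frac{m(m+n-3)}{(2m+n-2)(2m+n-4)}\geq\min\Big\{\frac14,\frac1n\Big\},$$
and $\min\{\frac12,\frac2n\}>\frac1n$.

Next, $q_m\to1$ by \eqref{asy}. We also have $q_m>0$ whenever $m\geq3$ and $L_m=0$. In that case $\hat a_m=t\hat c_m$, and \eqref{cont} gives
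$$q_m=1-\hat a_m^2-\frac{(m-1)(m+n-1)}{n+1}(1-t^2)\hat c_m^2.$$
The addition formula for Gegenbauer polynomials \cite[\S9.8]{AAR} implies
$$1=\sum_{i=0}^{m-1}\beta_i(1-t^2)^iP^{n+2+2i}_{m-1-i}(t)^2,\qquad\beta_i>0,\quad\beta_0=1,\quad\beta_1=\frac{(m-1)(m+n-1)}{n+1}.$$
Thus $q_m$ is the sum of the terms with $i\geq2$, and the term with $i=m-1$ is positive.

Choose $M$ large and $\epsilon$ small. Call $m\geq3$ \emph{resonant} if $L_m=0$, or if $m\geq M$ and $|L_m|<\epsilon m^{-n/2}$. No two resonant degrees differ by $2$. For large degrees this follows from \eqref{Lasy}, since $\phi_{m+2}-\phi_m=2\omega\notin\pi\mathbb Z$. For the others it follows from the three-term recurrence, by which $P^{n+6}_{m-3}$ and $P^{n+6}_{m-1}$ have no common zero with $t\neq0$.

Let $\psi''$ be the resonant part of $\psi$. We have shown that $\mathfrak q(\psi'')\geq c\|\psi''\|_0^2$. For nonresonant $m\geq3$ we have $|L_m|\geq cm^{-n/2}$, so \eqref{tay} gives
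$$\|\psi-\psi''\|_0\leq C\|\psi\|_j^2,\qquad|\mathfrak q(\psi)|\leq C\|\psi\|_j^3.$$
Combining these estimates and interpolating, we get
$$\|\psi\|_0^2\leq C\|\psi\|_j^3\leq C\|\psi\|_0^{5/2}\|\psi\|_{6j}^{1/2}.$$
If $\|\psi\|_{6j}$ is small, then $\psi=0$, and the original body is an ellipsoid.
\end{proof}

\end{document}
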